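\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newcommand{\ctl}{\ensuremath{\mathrm{CTL}}\xspace}
\newcommand{\ctlast}{\ensuremath{\mathrm{CTL}^\ast}\xspace}
\newcommand{\AG}{\mathit{AG}\,}
\newcommand{\AF}{\mathit{AF}\,}
\newcommand{\AX}{\mathit{AX}\,}
\newcommand{\EX}{\mathit{EX}\,}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\limp}{\Rightarrow}
\newcommand{\subst}{\leftarrow}
\newcommand{\eqdef}{\triangleq}
\newcommand{\Bx}{\mathcal{B}_x}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}\hspace{0.05in}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Complexity of Bisimulation Vacuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A specification is vacuous in a subformula when that subformula has no
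bearing on the outcome of model-checking. Gurfinkel and Chechik gave a
bisimulation-invariant definition of vacuity and showed that detecting
it is EXPTIME-complete for \ctl and 2EXPTIME-complete for \ctlast.

We give a short proof of their theorem by two elementary reductions, to
and from satisfiability. For membership, one \ctl formula describes all
structures bisimilar to the given model, so two satisfiability tests
decide vacuity. For hardness, we substitute one-variable formulas for
the atomic propositions and leave every temporal operator unchanged.
Earlier encodings relativize the path quantifiers, separately for each
logic; a product with a counter makes this unnecessary. The same
argument covers both logics and gives hardness on a fixed one-state
model.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A positive answer from a model-checker may say less than it appears to.
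The property ``whenever an alarm is raised, the system eventually shuts
down'', or $\AG(\mathit{alarm} \limp \AF \mathit{shutdown})$, holds in
a model whose alarm can never be raised, whatever its shutdown
mechanism does. Such a property is called \emph{vacuous}.

Beer et al.~\cite{beer01} formalized vacuity by replacing a subformula
with arbitrary formulas. Armoni et al.~\cite{armoni03} replaced it with
a quantified proposition instead, obtaining a more stable notion for
linear time. For branching time, Gurfinkel and Chechik~\cite{gc} let
that proposition range over the labelings of all structures bisimilar
to the model. Their main complexity result~\cite[Theorem~4.1]{gc} is
that this \emph{bisimulation vacuity} is EXPTIME-complete for \ctl and
2EXPTIME-complete for \ctlast.

Their upper bound goes through quantified temporal logic on trees and
adapts the proofs of two small model theorems. Their lower bound
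reduces many atomic propositions to one by attaching extra states that
store the labels. These states create unwanted paths, so every path
quantifier must be rewritten to ignore them, in one way for \ctl and in
another for \ctlast. The later one-variable encoding of Rybakov and
Shkatov~\cite{rs18} also attaches states and rewrites quantifiers.

In this article, we prove the theorem without these steps. For the
upper bound, we let a satisfiability procedure find the bisimulation.
For the lower bound, we store the labels in a counter that runs along
the transitions the model already has. Every path of the resulting
structure follows a path of the original one, so there is nothing for
the quantifiers to ignore. We import only the classical facts about
satisfiability and the invariance of \ctlast under bisimulation.

Section~\ref{sec:background} fixes notation and states these facts.
Section~\ref{sec:complexity} contains the whole proof.
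Section~\ref{sec:related} compares it with earlier arguments and
identifies the ideas it borrows, and Section~\ref{sec:conclusion}
concludes.

\section{Background}
\label{sec:background}

This section collects the definitions and the two known theorems on
which the proof depends.

\subsection{Models of Computation}

\begin{definition}[Kripke Structure]
A \emph{Kripke structure} over a finite set $\AP$ of atomic
propositions is a tuple $K=(\AP,S,R,s_0,I)$ with a finite set $S$ of
states, an initial state $s_0\in S$, a labeling $I:S\to 2^{\AP}$, and a
transition relation $R\subseteq S\times S$. We require $R$ to be
\emph{total}: the set $R(s)$ of successors of each state $s$ is
nonempty.
\end{definition}

\subsection{Temporal Logic}

We use the standard syntax and semantics of \ctlast and its fragment
\ctl~\cite{emerson90}. Formulas are state formulas, and
$K\models\alpha$ abbreviates $K,s_0\models\alpha$. A formula is
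\emph{satisfiable} if it holds in some Kripke structure, and
\emph{valid} if its negation is not satisfiable.

\begin{theorem}
\label{thm:sat}
Satisfiability is EXPTIME-complete for \ctl~\textup{\cite{fl79,eh85}}
and 2EXPTIME-complete for \ctlast~\textup{\cite{vs85,ej99}}.
\end{theorem}

Both logics have the finite model property~\cite{eh85,es84}, so our
restriction to finite structures does not affect this theorem. Both
classes are closed under complement, so it applies to validity as well.

We write $\varphi[\psi\subst\theta]$ for $\varphi$ with all occurrences
of $\psi$ replaced by $\theta$. Let $\alpha$ be a formula over
$p_1,\dots,p_n$, and let $\theta_1,\dots,\theta_n$ be formulas over the
propositions of a structure $N$. Denote by $\alpha^\theta$ the result
of simultaneously replacing each $p_i$ in $\alpha$ by $\theta_i$.
Denote by $N^\theta$ the structure $N$ relabeled over
$\{p_1,\dots,p_n\}$, with $p_i$ true exactly where $\theta_i$ holds in
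$N$. The semantics uses a state subformula only through the set of
states satisfying it, so
\begin{equation}
\label{eq:subst}
  N\models\alpha^\theta \iff N^\theta\models\alpha .
\end{equation}

\subsection{Bisimulation}

\begin{definition}[Bisimulation]
\label{def:bisim}
Let $K$ and $K'$ be Kripke structures whose propositions include a set
$P$. They are \emph{bisimilar with respect to $P$} if some relation
$\rho\subseteq S\times S'$ contains $(s_0,s_0')$ and satisfies, for
every $(s,u)\in\rho$:
\begin{enumerate}
\item[(a)] $I(s)\cap P=I'(u)\cap P$;
\item[(b)] for each $t\in R(s)$ there is $v\in R'(u)$ with
  $(t,v)\in\rho$;
\item[(c)] for each $v\in R'(u)$ there is $t\in R(s)$ with
  $(t,v)\in\rho$.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{bcg88}]
\label{thm:invariance}
Structures that are bisimilar with respect to $P$ satisfy the same
\ctlast formulas over $P$.
\end{theorem}

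\subsection{Bisimulation Vacuity}

Let $K$ be a structure over $\AP$ and let $x\notin\AP$. We write
$\Bx(K)$ for the class of structures over $\AP\cup\{x\}$ that are
bisimilar to $K$ with respect to $\AP$.

\begin{definition}[Bisimulation Vacuity~\cite{gc}]
\label{def:vacuity}
A formula $\varphi$ over $\AP$ with a subformula $\psi$ is
\emph{bisimulation $\psi$-vacuous} in $K$ if $\varphi[\psi\subst x]$ is
true in all members of $\Bx(K)$ or false in all of them.
\end{definition}

In~\cite{gc} this is also phrased in terms of a structure $K'$
bisimilar to $K$ and a set $Y$ of its states that replaces $\psi$.
Labeling $Y$ by $x$ turns one formulation into the other.

\section{Complexity of Vacuity Detection}
\label{sec:complexity}

An example from~\cite{gc} shows why vacuity is tied to validity. Let
$\mL$ be the structure over $\{p\}$ with a single state, labeled $p$,
and a self-loop. Take any structure over $\{x\}$ and make $p$ true in
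all of its states. By totality, relating the state of $\mL$ to every
state gives a bisimulation with respect to $\{p\}$, so the result
belongs to $\Bx(\mL)$. Hence, for a formula $\gamma$ over $\{x\}$,
\begin{equation}
\label{eq:loop}
  \gamma \text{ is true in all members of } \Bx(\mL)
  \iff \gamma \text{ is valid}.
\end{equation}
Two things separate this example from the general result: the model may
be arbitrary, and the hard instances of validity have many
propositions. The two parts of the proof deal with them in turn.

\begin{theorem}[Gurfinkel and Chechik]
\label{thm:main}
Given a Kripke structure $K$, a formula $\varphi$ and a subformula
$\psi$, deciding whether $\varphi$ is bisimulation $\psi$-vacuous in
$K$ is EXPTIME-complete for \ctl and 2EXPTIME-complete for \ctlast.
Hardness holds under polynomial-time many-one reductions, even when
$K=\mL$, $\psi=p$ and $K\models\varphi$.
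\end{theorem}

\begin{proof}
Fix either of the two logics. All auxiliary formulas below are in \ctl,
so both reductions stay within the chosen logic.

\medskip
\emph{Membership.} Let $K=(\AP,S,R,s_0,I)$. Take a fresh proposition
$q_s$ for each $s\in S$, to be read as ``this state is related to
$s$''. Let $\ell_s$ be the conjunction of the literals over $\AP$ that
are true at $s$. We transcribe Definition~\ref{def:bisim} as
\[
  \chi_K \eqdef q_{s_0}\land\bigwedge_{s\in S}
  \AG\Bigl(q_s\limp\Bigl(\ell_s\;\land\bigwedge_{t\in R(s)}\EX q_t
  \;\land\;\AX\bigvee_{t\in R(s)}q_t\Bigr)\Bigr).
\]
A structure $K'$ over $\AP\cup\{x\}$ belongs to $\Bx(K)$ iff its states
can be labeled with the $q_s$ so that $\chi_K$ holds. Indeed, given a
bisimulation $\rho$, make $q_s$ true at $u$ iff $(s,u)\in\rho$. Then
$q_{s_0}$ holds initially, and (a), (b), (c) give the three conjuncts
of each consequent. Conversely, given a labeling that satisfies
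$\chi_K$, put
\[
  \rho\eqdef\{(s,u)\mid u \text{ is reachable from } s_0'
  \text{ and is labeled } q_s\}.
\]
Then $(s_0,s_0')\in\rho$. Since successors of reachable states are
reachable, the three conjuncts give (a), (b), (c).

The $q_s$ do not occur in $\varphi[\psi\subst x]$. Therefore $\varphi$
is $\psi$-vacuous in $K$ iff at least one of
\[
  \chi_K\land\neg\varphi[\psi\subst x]
  \qquad\text{and}\qquad
  \chi_K\land\varphi[\psi\subst x]
\]
is unsatisfiable. Both formulas are computable in polynomial time, so
Theorem~\ref{thm:sat} gives the upper bounds.

\medskip
\emph{Hardness.} We reduce from validity. Given a formula $\alpha$ over
$p_1,\dots,p_n$, define
\[
  \delta_0\eqdef\AX x,\qquad
  \delta_{i+1}\eqdef\EX(\neg x\land\delta_i),\qquad
  \theta_i\eqdef\EX(x\land\delta_i),\qquad
  \gamma\eqdef x\lor\alpha^\theta .
\]
Think of a counter that is loaded by a step into an $x$-state and
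decremented by a step into a $\neg x$-state. Then $\delta_i$ says that
the counter equals $i$, and $\theta_i$ says that $i$ can be loaded.

The reduction outputs $K=\mL$, $\varphi=\gamma[x\subst p]$ and
$\psi=p$. It takes polynomial time, since each $\theta_i$ has size
$O(n)$. We have $\varphi[p\subst x]=\gamma$ and, by the first disjunct,
$\mL\models\varphi$. That disjunct also makes $\gamma$ true in one
member of $\Bx(\mL)$, namely $\mL$ with $x$ true. So,
by~\eqref{eq:loop}, $\varphi$ is $p$-vacuous in $\mL$ iff $\gamma$ is
valid. It remains to show that $\gamma$ is valid iff $\alpha$ is.

If $\alpha$ is valid, then so is $\alpha^\theta$ by~\eqref{eq:subst},
and hence so is $\gamma$. Suppose instead that
$M=(\{p_1,\dots,p_n\},S,R,s_0,I)$ falsifies $\alpha$. Let $N$ be the
structure over $\{x\}$ with states
\[
  (s,k,b)\in S\times\{0,\dots,n\}\times\{0,1\},
\]
with initial state $(s_0,0,0)$, and with $x$ true iff $b=1$. Its
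transitions are the following, for all $(s,t)\in R$ and all $k$ and
$b$:
\begin{align*}
  (s,k,b)&\to(t,j,1)   &&\text{if $j=0$ or $p_j\in I(s)$}
                       &&\text{(load)},\\
  (s,k,b)&\to(t,k-1,0) &&\text{if $k>0$}
                       &&\text{(decrement)}.
\end{align*}
This relation is total, because $R$ is total and $0$ can always be
loaded.

For $0\le i\le n$, a state of $N$ satisfies $\delta_i$ iff its counter
$k$ equals $i$. Indeed, $\delta_0$ holds iff no decrement is possible,
which by totality of $R$ means $k=0$. Inductively, $\delta_{i+1}$ holds
iff some decrement leads to counter value $i$, which means $k=i+1$.
Thus, for $1\le i\le n$,
\[
  N,(s,k,b)\models\theta_i
  \iff \text{some load from $(s,k,b)$ sets the counter to $i$}
  \iff p_i\in I(s).
\]
In other words, $(s,k,b)$ has the same label in $N^\theta$ as $s$ has
in $M$. Every transition $s\to t$ of $M$ is matched by
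$(s,k,b)\to(t,0,1)$, and every transition of $N$ projects to a
transition of $M$. So relating each $s$ to all states $(s,k,b)$ is a
bisimulation between $M$ and $N^\theta$. By
Theorem~\ref{thm:invariance}, $N^\theta\not\models\alpha$, and
by~\eqref{eq:subst}, $N\not\models\alpha^\theta$. As $x$ is false in
the initial state of $N$, we get $N\not\models\gamma$.

The lower bounds now follow from Theorem~\ref{thm:sat}.
\end{proof}

The proof also covers vacuous satisfaction and vacuous failure
separately, that is, the two alternatives in
Definition~\ref{def:vacuity}. Each is decided by one of the two
satisfiability tests, and the hard instances are $\varphi$ and
$\neg\varphi$, respectively.

\section{Related Work}
\label{sec:related}

We compare each half of the proof with its closest predecessors.

\heading{Quantified temporal logic.}
Theorem~\ref{thm:main} and observation~\eqref{eq:loop} are due to
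Gurfinkel and Chechik~\cite{gc}, whose definition builds on the
amorphous semantics of French~\cite{french01}. For membership, they
duplicate the successors in $K$, bound the branching of a witnessing
tree by going inside the proofs of the small model theorems, and apply
Kupferman's algorithms for quantified logic under tree
semantics~\cite{kupferman99}. We need no trees or branching bounds, and
use only the statement of Theorem~\ref{thm:sat}. That much cannot be
avoided: by the hardness reduction, the upper bounds of
Theorem~\ref{thm:main} imply those of Theorem~\ref{thm:sat}.

The route through tree semantics does have an advantage outside the
scope of the theorem. Under that semantics, a fixed formula can be
checked in time polynomial in the model~\cite{lm14}. Our reduction
makes $K$ part of the formula and gives no such bound.

\heading{Characteristic formulas.}
The shape of $\chi_K$ is classical. Browne, Clarke and
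Grumberg~\cite{bcg88} characterize a finite structure up to
bisimulation by a formula of this form, in which states are identified
by descriptions of their unrollings. Feng et al.~\cite{feng20} apply
such formulas to the related problem of forgetting propositions in
\ctl. Naming each state by a fresh proposition comes from the
Jankov--Fine formulas of modal logic~\cite{fine74}. Here it keeps
$\chi_K$ small and makes its correctness a restatement of the
definition of bisimulation.

\heading{One-variable encodings.}
Imitating many propositions by formulas in a single one is a technique
of Halpern~\cite{halpern95}. Formulas that measure the distance to a
dead end are used for a similar purpose by Chagrov and
Rybakov~\cite{cr03}; our $\delta_i$ are such formulas for the steps
into $\neg x$-states.

For \ctl and \ctlast, the closest arguments are those of~\cite{gc} and
of Rybakov and Shkatov~\cite{rs18}. The first attaches a chain to each
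state, gives a recursive translation for each logic, and extracts a
submodel for the converse direction. The second relativizes the path
quantifiers to a guard proposition, attaches a gadget for each
proposition, and verifies these two steps by inductions on formulas,
again with a separate translation for \ctl. It obtains one direction
from closure of validity under substitution, as we do.

What we add is the structure $N$, which we have not seen elsewhere. A
load is allowed even in the middle of a countdown. Thus the states that
help to encode one label still display their own labels, and all states
of $N$ are faithful copies of states of $M$. This removes the guard,
the relativization and the inductions that justify them, leaving one
bisimulation to check.

\section{Conclusion}
\label{sec:conclusion}

We have reproved that bisimulation vacuity is EXPTIME-complete for \ctl
and 2EXPTIME-complete for \ctlast, with hardness on a one-state model.
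Membership amounts to writing the definition of bisimulation in \ctl.
Hardness amounts to one substitution, justified by running a counter
alongside a countermodel. Neither step looks at the temporal operators
of the input, which is why a single proof serves both logics.

\end{document}
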